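\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tv}{\widetilde{v}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
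\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\title{The tropical Abel--Prym map and multiplication by two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Len and Zakharov that the Abel--Prym map of a free double cover of a metric graph of genus $g$ is harmonic of degree $2^{g-1}$, including the values of its local degrees. Up to homotopy, multiplication by two on the Prym variety factors through the Abel--Prym map, and both harmonicity and the global degree can be read off from this factorization. The local degrees come from one exact sequence, which also gives the volume of the Prym variety and the order of the Prym group.
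\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Kirchhoff's theorem, the Jacobian of a finite graph has as many elements as the graph has spanning trees. An, Baker, Kuperberg and Shokrieh~\cite{ABKS}, building on~\cite{MZ}, found the geometry behind this count. For a metric graph $\Ga$ of genus $g$, the Abel--Jacobi map $\Sym^g(\Ga)\to\Pic^g(\Ga)$ tiles its target with one parallelotope for each spanning tree, and adding up the volumes of the tiles gives a weighted matrix tree theorem.

Len and Zakharov~\cite{LZ} discovered the corresponding picture for Prym varieties. Let $\pi:\tGa\to\Ga$ be a connected free double cover with involution $\iota$. Its \emph{Prym variety} $\Prym(\tGa/\Ga)$, introduced in~\cite{JL}, is the identity component of the kernel of the norm map $\Nm:\Jac(\tGa)\to\Jac(\Ga)$. Fix a model of $\Ga$. A set $F$ of $g-1$ edges is an \emph{odd genus one decomposition} if every component of $\Ga\backslash F$ has genus one and connected preimage. Its \emph{rank} $r(F)$ is the number of components, and its \emph{weight} is the product $w(F)=\prod_{e\in F}\ell(e)$ of its edge lengths.

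\begin{maintheorem}[{\cite[Theorem 3.4]{LZ}}; Theorem~\ref{thm:volume} below]\label{thm:A}
With $F$ ranging over the odd genus one decompositions of $\Ga$, we have
\[
\Vol^2(\Prym(\tGa/\Ga))=\sum_F4^{r(F)-1}w(F).
\]
\end{maintheorem}

The main theorem of~\cite{LZ} explains this formula by means of the \emph{Abel--Prym map}
\[
\Psi:\Sym^{g-1}(\tGa)\to\Prym^{[g-1]}(\tGa/\Ga),\qquad \Psi(D)=D-\iota D,
\]
whose target is the component of $\Ker\Nm$ containing these classes. The top-dimensional cells $C(\tF)$ of the source correspond to multisets $\tF$ of $g-1$ edges of $\tGa$. Put
\begin{equation}\label{eq:deg}
\deg_\Psi(\tF)=
\begin{cases}
2^{r-1},&\text{if $\tF$ maps bijectively to an odd genus one decomposition of rank $r$,}\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{maintheorem}[{\cite[Theorem 5.1]{LZ}}; Theorem~\ref{thm:harmonic} below]\label{thm:B}
With the local degrees~\eqref{eq:deg}, the map $\Psi$ is a harmonic morphism of polyhedral spaces of global degree $2^{g-1}$. The local degrees extend to a function $\Sym^{g-1}(\tGa)\to\ZZ_{\geq0}$ whose sum over every fiber of $\Psi$ is $2^{g-1}$.
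\end{maintheorem}

Our aim is to give short proofs of both theorems. Write $n=g-1$, and choose closed paths $\alpha_1,\ldots,\alpha_n$ in $\tGa$ representing a basis of the lattice of anti-invariant cycles. Letting one point travel along each path gives a map
\[
h:(\RR/\ZZ)^n\to\Sym^n(\tGa),\qquad h(t_1,\ldots,t_n)=\alpha_1(t_1)+\cdots+\alpha_n(t_n).
\]
The signed number of times that $h$ covers a cell is a determinant, and the same determinant is the Jacobian of $\Psi$ on that cell. An exact sequence shows that its absolute value is~\eqref{eq:deg}. The map $\Psi$ is then harmonic because a torus has no boundary, and it has degree $2^n$ because $\Psi\circ h$ is homotopic to multiplication by two. Theorem~\ref{thm:A} is the Cauchy--Binet formula for the same determinants.

Beyond the standard description of the Jacobian and the Prym variety as real tori, we use only linear algebra and cellular homology. No result of~\cite{LZ} is assumed.

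\subsection{Relation to earlier work}

In~\cite{LZ}, the local degrees are computed by constructing a special homology basis for each cell, and harmonicity is checked by a case analysis of the possible configurations at a codimension one cell. The global degree is then obtained by comparison with Theorem~\ref{thm:A}. That theorem is itself derived from the order of the Prym group, found with the Ihara zeta function, together with a relation between three volumes and a scaling argument. Len and Zakharov raise the possibility of finding the global degree by a direct count of preimages. The argument below does this, with an arbitrary basis and without using volumes.

The closest later work concerns the tropical Poincar\'e--Prym formula. Following the treatment of Jacobians by Gross and Shokrieh~\cite{GrS}, R\"ohrle and Zakharov~\cite{RZ1} conjectured this formula and proved its one-dimensional case. Ghosh and Shokrieh~\cite[Corollary 7.5]{GhS} proved it in general, using tropical homology and a tropical Fourier--Mukai transform. Its top-dimensional case gives $2^{g-1}$ as the multiplicity of a pushforward of tropical cycles, but does not evaluate the local degrees. These Poincar\'e formulas rest on Pontryagin products, as does Casalaina-Martin's computation of the algebraic degree in the appendix to~\cite{LZ}. The map $h$ is an elementary version of that idea. The difference is that we multiply $n$ distinct cycles in the ordinary homology of the symmetric power, where the product records the local degrees and their balancing.

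The linear algebra in Section~\ref{sec:volume} also has precedents. The Cauchy--Binet proof for Jacobians is noted in~\cite[Remark 5.7]{ABKS}, and reading minors as orders of homology groups is the method of Kalai~\cite{Kal} and of Duval, Klivans and Martin~\cite{DKM}. Proposition~\ref{prop:minors} is the counterpart, for the lattice of cycles, of Zaslavsky's evaluation of the minors of a signed incidence matrix~\cite[Section 8A]{Zas}; see also~\cite[Section 9]{RT}. The connection between Prym varieties and Zaslavsky's matroid is developed in~\cite{RZ2}.

\section{Preliminaries}

This section fixes notation and records one formal property of harmonic morphisms. We write $n=g-1$ throughout. When $g=1$, the source and target of $\Psi$ are points and both theorems are trivial, so we assume $n\geq1$.

\subsection{Double covers and chains}

A \emph{free double cover} $\pi:\tGa\to\Ga$ is a two-sheeted covering of connected metric graphs that is a local isometry. Choose a model $p:\tG\to G$, orient the edges of $G$, and lift the orientation to $\tG$. For each edge $e$ of $G$ we fix a lift $\te$, so that the other lift is $\iota\te$. Deleting edges from a graph does not delete any vertices.

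We write $c(\tf)$ for the coefficient of an edge $\tf$ in a $1$-chain $c$. The inner product
\[
(c,c')=\sum_{\tf\in E(\tG)}\ell(\tf)\,c(\tf)\,c'(\tf)
\]
is $\iota$-invariant. It is unchanged by subdivision, so it makes sense for paths with arbitrary endpoints. Let $\pr$ denote the orthogonal projection from real $1$-chains to $H_1(\tGa,\RR)$; it commutes with $\iota$.

\subsection{The Jacobian and the Prym variety}

Identifying $H_1(\tGa,\RR)$ with its dual by the inner product, we have $\Jac(\tGa)=H_1(\tGa,\RR)/H_1(\tGa,\ZZ)$. The tropical Abel--Jacobi theorem~\cite{MZ,BF} says that the rule $\partial c\mapsto\pr(c)$, for integral $1$-chains $c$, defines an isomorphism $\Pic^0(\tGa)\to\Jac(\tGa)$. The norm map is induced by $\pi_*$. Hence (see~\cite{LU}) the Prym variety is the torus
\[
P=\La_\RR/\La,\qquad \La=\Ker\pi_*=\{\ga\in H_1(\tGa,\ZZ):\iota\ga=-\ga\},
\]
of dimension $(2g-1)-g=n$. Its volume is measured with the inner product $(\cdot,\cdot)_P=\frac12(\cdot,\cdot)$ of its principal polarization.

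Fix any basis $\ga_1,\ldots,\ga_n$ of $\La$, and let $B$ be its Gram matrix for $(\cdot,\cdot)_P$, so that $\Vol^2(P)=\det B$. The functions $y_j=(\cdot,\ga_j)_P$ are integral affine coordinates on $P$, and we use them to orient $P$. The basis $\ga_1,\ldots,\ga_n$ is positively oriented, since $\det B>0$. For any $1$-chain $c$, the vector $\pr(c-\iota c)$ lies in $\La_\RR$ and has coordinates
\begin{equation}\label{eq:coordinates}
y_j(\pr(c-\iota c))=\tfrac12(c-\iota c,\ga_j)=(c,\ga_j).
\end{equation}

To an edge $\tf$ of $\tG$, and to an $n$-tuple of edges $\tF=(\tf_1,\ldots,\tf_n)$, we associate
\[
u(\tf)=\big(\ga_1(\tf),\ldots,\ga_n(\tf)\big)^t\in\ZZ^n,\qquad
\Delta(\tF)=\det\big(u(\tf_1),\ldots,u(\tf_n)\big).
\]
Note that $u(\iota\tf)=-u(\tf)$.

\subsection{Harmonic morphisms}

Let $X$ and $Y$ be finite polyhedral complexes of pure dimension $n$, and let $f:X\to Y$ map each cell affinely onto a cell. A cell is \emph{contracted} if its image has smaller dimension. Suppose that the $n$-cells $M$ of $X$ carry degrees $\deg_f(M)\in\ZZ_{\geq0}$, vanishing exactly on the contracted ones. For a cell $C$ of $X$ and an $n$-cell $N\supset f(C)$ of $Y$, set
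\[
d(C,N)=\sum_{M\supset C,\ f(M)=N}\deg_f(M).
\]

\begin{definition}[{see \cite[Section 2]{LZ}}]
The map $f$ is \emph{harmonic} if $d(C,N)$ is independent of $N$ whenever $C$ and $f(C)$ both have dimension $n-1$. It has \emph{global degree} $d$ if $\sum_{f(M)=N}\deg_f(M)=d$ for every $n$-cell $N$ of $Y$.
\end{definition}

\begin{lemma}\label{lem:fibers}
Let $f$ be harmonic of global degree $d$, with $Y$ a torus. Then $d(C,N)$ is independent of $N$ for every cell $C$. If we put $\deg_f(x)=d(C,N)$ for $x$ in the relative interior of $C$, then $\deg_f$ sums to $d$ over every fiber of $f$.
\end{lemma}

\begin{proof}
A generic path near a relative interior point of $f(C)$ joins any two $n$-cells containing $f(C)$, passing from one $n$-cell to the next through $(n-1)$-cells $W\supset f(C)$. It therefore suffices to compare the two $n$-cells $N$ containing such a $W$. An $n$-cell $M\supset C$ with $f(M)=N$ maps isomorphically to $N$, so it has exactly one facet over $W$, and this facet contains $C$. Thus $d(C,N)=\sum_{C'}d(C',N)$, where $C'$ runs over the $(n-1)$-cells containing $C$ with image $W$. By harmonicity, this sum is the same for both choices of $N$.

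Now let $y\in Y$, and choose an $n$-cell $N\ni y$. Each $n$-cell mapping onto $N$ contains exactly one point of $f^{-1}(y)$. Grouping these cells according to that point gives $d=\sum_{f(x)=y}\deg_f(x)$.
\end{proof}

\section{The matrix tree formulas for Prym varieties and Prym groups}\label{sec:volume}

In this section we evaluate the determinants $\Delta(\tF)$ and deduce the two counting formulas. Only Proposition~\ref{prop:minors} is needed for Theorem~\ref{thm:B}.

\subsection{The volume formula}

\begin{theorem}\label{thm:volume}
We have $\Vol^2(P)=\sum_F4^{r(F)-1}w(F)$, where $F$ ranges over the odd genus one decompositions of $G$.
\end{theorem}

The theorem is a consequence of the following proposition, which we prove immediately afterwards.

\begin{proposition}\label{prop:minors}
For every $n$-tuple $\tF$ of edges of $\tG$, the number $|\Delta(\tF)|$ equals $\deg_\Psi(\tF)$, as defined in~\eqref{eq:deg}.
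\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The two lifts of an edge contribute equally to $(\ga_i,\ga_j)$, so
\[
B=\sum_{e\in E(G)}\ell(e)\,u(\te)\,u(\te)^t.
\]
The Cauchy--Binet formula gives $\det B=\sum_F\Delta(\tF)^2w(F)$, where $F$ runs over the $n$-element subsets of $E(G)$ and $\tF$ consists of the chosen lifts. Now apply Proposition~\ref{prop:minors}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minors}]
If two of the $\tf_i$ have the same image in $G$, then two columns of the determinant agree up to sign, and both numbers vanish. So assume that $F=p(\tF)$ has $n$ elements.

The group of anti-invariant integral $0$-chains on $\tG$ is generated by the elements $[\tv]=\tv-\iota\tv$ for $\tv\in V(\tG)$, subject only to the relations $[\iota\tv]=-[\tv]$. For a subgraph $H\subset G$ containing all the vertices, let $Q(H)$ be the quotient of this group by the boundaries $\partial(\te-\iota\te)$ for $e\in E(H)$. Passing to the quotient identifies $[\tv]$ with $[\tv']$ whenever $\tv$ and $\tv'$ are adjacent in $p^{-1}(H)$. Hence $Q(H)$ has a generator $[K]$ for each component $K$ of $p^{-1}(H)$, subject only to $[\iota K]=-[K]$. In other words,
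\begin{equation}\label{eq:Q}
Q(H)\simeq(\ZZ/2\ZZ)^a\oplus\ZZ^b,
\end{equation}
where $a$ and $b$ count the components of $H$ with connected and disconnected preimage, respectively. In particular, $Q(G)\simeq\ZZ/2\ZZ$.

Consider the sequence
\[
\La\xrightarrow{\ \rho\ }\ZZ^n\xrightarrow{\ \delta\ }Q(G\backslash F)\longrightarrow Q(G)\longrightarrow0,
\qquad
\rho(\ga)=\big(\ga(\tf_i)\big)_i,\quad
\delta(m)=\partial\sum_im_i(\tf_i-\iota\tf_i).
\]
It is exact at $Q(G\backslash F)$ and $Q(G)$ by the definition of these groups. It is also exact at $\ZZ^n$. Indeed, $\delta(m)=0$ means that $\sum m_i(\tf_i-\iota\tf_i)$ becomes a cycle after adding an integer combination of the chains $\te-\iota\te$ with $e\notin F$, and this says precisely that $m\in\rho(\La)$.

The determinant of $\rho$ is $\Delta(\tF)$. If some component of $G\backslash F$ has disconnected preimage, then $\Coker\rho$ is infinite by~\eqref{eq:Q}, so $\Delta(\tF)=0$. Otherwise, if $G\backslash F$ has $r$ components, then
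\[
|\Delta(\tF)|=|\Coker\rho|=|Q(G\backslash F)|\,/\,|Q(G)|=2^{r-1}.
\]
In this case no component is a tree, since a tree has no connected double cover. As $G\backslash F$ has equally many edges and vertices, every component then has genus one, and $F$ is an odd genus one decomposition of rank $r$.
\end{proof}

\subsection{Finite graphs}

The \emph{Prym group} $\Prym(\tG/G)\subset\Jac(\tG)$ consists of the classes $E-\iota E$, where $E$ is a divisor of even degree on $\tG$. The following formula is due to Zaslavsky~\cite{Zas} and to Reiner and Tseng~\cite{RT}, and is called the Kirchhoff--Prym formula in~\cite{LZ}.

\begin{corollary}
We have $|\Prym(\tG/G)|=\sum_F4^{r(F)-1}$, summed over the odd genus one decompositions of $G$.
\end{corollary}

\begin{proof}
Give every edge length one, so that $\Jac(\tG)$ embeds in $\Jac(\tGa)$ (see~\cite{BF}). Changing $E$ by a multiple of $\tv+\iota\tv$, we may assume that $E$ has degree zero, so that $E=\partial c$ with $c\in C_1(\tG,\ZZ)$. By~\eqref{eq:coordinates}, the Prym group is therefore the subgroup of $P=\RR^n/B\ZZ^n$ generated by the vectors $u(\te)$. These generate $\ZZ^n$, because $\La$ is a saturated sublattice of $C_1(\tG,\ZZ)$. Hence the order is $\det B$, which is given by Theorem~\ref{thm:volume}.
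\end{proof}

\section{The Abel--Prym map on a cell}

We next identify $\Delta(\tF)$ with the Jacobian determinant of $\Psi$. Fix a vertex $q$ of $\tG$, and identify $\Prym^{[n]}(\tGa/\Ga)$ with $P$ by subtracting $n(q-\iota q)$. Then
\begin{equation}\label{eq:psi}
\Psi(x_1+\cdots+x_n)=\psi(x_1)+\cdots+\psi(x_n),\qquad \psi(x)=\pr(c_x-\iota c_x)\bmod\La,
\end{equation}
where $c_x$ is any path from $q$ to $x$.

For $\tF=(\tf_1,\ldots,\tf_n)$, the cell $C(\tF)$ consists of the divisors $x_1+\cdots+x_n$ with $x_i\in\tf_i$. The positions of the $x_i$ along their oriented edges are coordinates on its interior, which we call the \emph{edge coordinates}. (Points on a repeated edge are listed in increasing order.)

\begin{proposition}\label{prop:local}
In the edge coordinates and the coordinates $y_j$, the map $\Psi$ is affine on $C(\tF)$, with integral linear part of determinant $\Delta(\tF)$. In particular, it contracts $C(\tF)$ if and only if $\deg_\Psi(\tF)=0$.
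\end{proposition}

\begin{proof}
By~\eqref{eq:coordinates}, the $j$th coordinate of $\psi(x)$ is locally $(c_x,\ga_j)$. As $x$ moves along an edge $\tf$, this quantity changes at the constant rate $\ga_j(\tf)$. So the linear part of $\Psi$ has columns $u(\tf_1),\ldots,u(\tf_n)$. The last claim follows from Proposition~\ref{prop:minors}.
\end{proof}

\section{Harmonicity and the global degree}

Since $\Psi$ is a piecewise affine map of compact polyhedra, we may subdivide $P$ and the cells $C(\tF)$ so that both spaces are polyhedral complexes and $\Psi$ maps cells onto cells. This is the setting of~\cite[Section 5]{LZ}, and any such subdivision will do. An $n$-cell $M\subset C(\tF)$ has degree $\deg_\Psi(M)=\deg_\Psi(\tF)$.

\begin{theorem}\label{thm:harmonic}
The map $\Psi:\Sym^n(\tGa)\to P$ is harmonic of global degree $2^n$ with respect to $\deg_\Psi$. Moreover, $\deg_\Psi$ extends to a function $\Sym^n(\tGa)\to\ZZ_{\geq0}$ whose sum over every fiber is $2^n$.
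\end{theorem}

Give the $n$-cells of $P$ the orientation of $P$. Orient each non-contracted $n$-cell $M$ of $\Sym^n(\tGa)$ so that $\Psi|_M$ preserves orientation, and form the cellular chain
\[
Z=\sum_M\deg_\Psi(M)\,M.
\]
The theorem amounts to two properties of this chain.

\begin{proposition}\label{prop:cycle}
The chain $Z$ is a cycle, and $\Psi_*Z=2^n[P]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
By Proposition~\ref{prop:local}, the degree vanishes exactly on the contracted $n$-cells. Let $C$ be an $(n-1)$-cell mapping onto an $(n-1)$-cell $W$, and let $N^+$ and $N^-$ be the two $n$-cells of $P$ containing $W$. Orient $W$ as part of the boundary of $N^+$, and transport this orientation to $C$. A non-contracted $n$-cell $M\supset C$ maps onto $N^+$ or $N^-$, and $C$ occurs in $\partial M$ with coefficient $+1$ or $-1$, respectively. The coefficient of $C$ in $\partial Z=0$ is therefore $d(C,N^+)-d(C,N^-)$, so $\Psi$ is harmonic.

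The coefficient of an $n$-cell $N$ in $\Psi_*Z=2^n[P]$ is $\sum_{\Psi(M)=N}\deg_\Psi(M)$, so the global degree is $2^n$. The final assertion follows from Lemma~\ref{lem:fibers}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Since $\tG$ is connected, each $\ga_j$ is the class of a closed edge path $\alpha_j:\RR/\ZZ\to\tGa$ based at $q$, which we traverse at constant speed. Let $T=(\RR/\ZZ)^n$, and define
\[
h:T\to\Sym^n(\tGa),\qquad h(t_1,\ldots,t_n)=\alpha_1(t_1)+\cdots+\alpha_n(t_n).
\]
The $n$th homology group of an $n$-dimensional complex is its group of cellular $n$-cycles. It is thus enough to show that $h_*[T]=Z$ and that $\Psi\circ h$ has degree $2^n$.

\medskip\noindent\textbf{The cycle $h_*[T]$ is equal to $Z$.}
Let $M\subset C(\tF)$ be an $n$-cell, oriented for the moment by the edge coordinates. Its coefficient in $h_*[T]$ is the degree of the map from $T$ to the sphere $M/\partial M$ obtained by collapsing everything outside the interior of $M$. We compute this degree by counting, with signs, the preimages of an interior point $x_1+\cdots+x_n$ of $M$, where the $x_i$ are distinct and $x_i$ is interior to $\tf_i$.

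A preimage consists of a permutation $\sigma\in S_n$ and, for each $j$, a time $t_j$ at which $\alpha_j$ passes through $x_{\sigma(j)}$. Near such a point $h$ is a local homeomorphism of sign $\sgn(\sigma)\,\varepsilon_1\cdots\varepsilon_n$, where $\varepsilon_j=\pm1$ is the direction in which $\alpha_j$ is moving at time $t_j$. The signed number of passages of $\alpha_j$ through $x_i$ is $\ga_j(\tf_i)$, so the coefficient of $M$ is
\[
\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{j=1}^n\ga_j(\tf_{\sigma(j)})=\Delta(\tF).
\]
By Proposition~\ref{prop:local}, this vanishes if $M$ is contracted, and otherwise the orientation of $M$ used in $Z$ differs from the present one by the sign of $\Delta(\tF)$. With that orientation the coefficient is $|\Delta(\tF)|$, which is $\deg_\Psi(M)$ by Proposition~\ref{prop:minors}.

\medskip\noindent\textbf{The map $\Psi\circ h$ has degree $2^n$.}
As $x$ travels once along $\alpha_j$, the chain $c_x$ changes from $0$ to $\ga_j$. By~\eqref{eq:psi}, the loop $\psi\circ\alpha_j$ therefore lifts to a path in $\La_\RR$ from $0$ to $\ga_j-\iota\ga_j=2\ga_j$, and so it is homotopic to the loop $t\mapsto2t\ga_j$. Adding these $n$ homotopies in the group $P$, we see that $\Psi\circ h$ is homotopic to
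\[
(t_1,\ldots,t_n)\longmapsto2(t_1\ga_1+\cdots+t_n\ga_n).
\]
Under the orientation-preserving isomorphism $T\simeq P$ given by the basis $\ga_j$, this is multiplication by two, which has degree $2^n$.
\end{proof}

\begin{example}
Let $\Ga$ be the dumbbell graph with loops $e_1,e_2$ and bridge $e_3$, and let $\pi$ be the cover that is nontrivial over both loops, one of the examples treated in~\cite{LZ}. For suitable lifts, $\La$ is generated by
\[
\ga_1=(\te_1-\iota\te_1)+(\te_2-\iota\te_2)+2(\te_3-\iota\te_3).
\]
Here $n=1$, and $Z$ is the cycle $\ga_1$ itself. The local degrees over $e_1,e_2,e_3$ are $1,1,2$, and harmonicity at each vertex of $\tGa$ is the cycle condition $1+1=2$. The image of $\ga_1$ winds twice around the circle $P$, and $\Vol^2(P)=(\ga_1,\ga_1)_P=\ell(e_1)+\ell(e_2)+4\ell(e_3)$.
\end{example}

\end{document}
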